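\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}

\begin{document}

\title{On Space-Filling Surfaces and Deletion of Digits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Shchepin and of Badger and Palmer that, for $m>n$, an $n$-dimensional cube can be mapped onto an $m$-dimensional cube with H\"older exponent $n/m$. The map is assembled from functions that delete digits from a ternary expansion.
\end{abstract}

\section{Introduction}

Peano's paper \cite{Peano} on the square-filling curve contains no picture. The curve is defined by dealing the ternary digits of the parameter alternately to the two coordinates, with reflections that make the result continuous. We show that the same device, together with addition, produces space-filling surfaces of the best possible regularity.

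We measure distances in the $l_\infty$ metric. A map $f$ has \emph{H\"older exponent} $h$ and \emph{H\"older constant} $\kappa$ if
$$|f(t)-f(t')|\le\kappa|t-t'|^h$$
throughout its domain. Comparing volumes shows that a map of an $n$-dimensional cube onto an $m$-dimensional one must have $h\le\frac nm$. Peano's curve attains this bound. The next case is problem 1988-5 of V.~I.~Arnold \cite{Arnold}:

\emph{Can a square be mapped onto a cube with H\"older exponent $\frac23$?}

Shchepin \cite{Sch2010} proved that every smaller exponent is attainable, and that the cell-by-cell self-similar construction familiar for curves cannot give the exponent $\frac23$. For lattices, however, Stong \cite{Stong} had found bijections $\Z^n\to\Z^{n+1}$ with exponent $\frac n{n+1}$. He parametrized a cross-shaped subset of $\Z^2$ and applied to its $n$th Cartesian power the linear map
\begin{equation}\label{stong}
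\bigl((x_1,y_1),\dots,(x_n,y_n)\bigr)\mapsto\Bigl(x_1,\dots,x_n,\sum_{i=1}^n2^{i-1}y_i\Bigr).
\end{equation}

In 2026 Arnold's problem was solved, in all dimensions, by Shchepin \cite{Sch2026} and independently by Badger and Palmer \cite{BP}. Both solutions start from Stong's and have three stages. A planar fractal of dimension $\frac{n+1}n$ is constructed: the Cross in both papers, and also the Squiggle in \cite{Sch2026}. It is then parametrized by means of chains of triangles or squares. Finally, its vertical or horizontal sections are described in base $2^n$, and the weighted sum in \eqref{stong} is analyzed through residues and carries.

The construction below needs only one elementary operation. Write $t\in[0,1]$ in the reflected ternary code, which is recalled in Section~2. Cut the code into blocks of $n+1$ digits, and delete the $j$th digit of every block. What remains is the code of a number $f_j(t)$. Extend $f_1,\dots,f_{n+1}$ to $[-1,1]$ as odd functions, and let $\|y\|$ be the distance from $y$ to the nearest even integer. Our map $F_n\colon[-1,1]^n\to[0,1]^{n+1}$ is
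\begin{equation}\label{main}
F_n(t_1,\dots,t_n)=\Bigl(|f_1(t_1)|,\dots,|f_n(t_n)|,\ \bigl\|f_2(t_1)+\dots+f_{n+1}(t_n)\bigr\|\Bigr).
\end{equation}

It has exponent $\frac n{n+1}$ because $n$ digits out of every $n+1$ survive. To see why it is onto, fix the first $n$ coordinates. The digits deleted by $f_i$ are still free, and $f_{i+1}$ puts them in the positions congruent to $i$ modulo $n$. Thus at every position exactly one summand has a free digit, and this digit can compensate for whatever the other summands do. This gives a self-contained proof of the following theorem.

\begin{theorem}[Shchepin; Badger and Palmer]\label{th1}
Let $m>n\ge1$ be integers. Then there is a surjection $[0,1]^n\to[0,1]^m$ with H\"older exponent $\frac nm$.
\end{theorem}

The general shape of \eqref{main}, in which $n$ planar curves each keep one coordinate while their other coordinates are added, is due to Stong. Folding the last coordinate modulo $2$ is taken from \cite{Sch2026}. Working from the less significant digits to the more significant ones, and composing maps between consecutive dimensions, are also features of the earlier proofs. Deletion of digits is Peano's idea; for its relation to reflected (Gray) codes, see \cite{Cole}. What is new is the use of two neighboring deletions $f_i,f_{i+1}$ as the $i$th curve, and the resulting argument with one free digit. No fractal set has to be constructed or traversed, and no residues or carries have to be computed.

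\section{Deletion of Digits}

\paragraph{Codes.}
A \emph{code} is an infinite sequence $a=a_1a_2\dots$ of digits $0,1,2$. The similarities
$$g_0(u)=\frac u3,\qquad g_1(u)=\frac{2-u}3,\qquad g_2(u)=\frac{2+u}3$$
map $I=[0,1]$ onto its left, middle, and right thirds. Hence the segments $g_{a_1}\circ\dots\circ g_{a_k}(I)$ are the $3^k$ equal parts of $I$. We call them the \emph{cells of order $k$}.

For a fixed code $a$, these cells shrink to a point $[a]$ as $k\to\infty$. We call $[a]$ the \emph{value} of $a$, and $a$ a code of this point. The value depends continuously on the code in the product topology, and $[da]=g_d([a])$ for every digit $d$. The cell $g_{a_1}\circ\dots\circ g_{a_k}(I)$ consists precisely of the values of the codes beginning with $a_1\dots a_k$. In particular, every point of $I$ has a code.

\begin{lem}\label{twins}
Two distinct codes have the same value if and only if, for some finite word $w$, they form one of the pairs
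\begin{equation}\label{pairs}
\{w\,0\,222\dots,\ \ w\,1\,222\dots\},\qquad\{w\,1\,000\dots,\ \ w\,2\,000\dots\}.
\end{equation}
\end{lem}
\begin{proof}
The maps $g_d$ are injective, so we may cancel the common beginning $w$ and assume that the first digits differ. Different thirds of $I$ meet only at $g_0(1)=g_1(1)$ and at $g_1(0)=g_2(0)$. It remains to note that the only code of $1$ is $222\dots$ and the only code of $0$ is $000\dots$.
\end{proof}

\paragraph{Deletion functions.}
Fix $n\ge1$ and put $h=\frac n{n+1}$. For $1\le j\le n+1$, let $D_ja$ be the code obtained from $a$ by deleting all digits $a_k$ with $k\equiv j\pmod{n+1}$.

\begin{lem}\label{holder}
The formula $f_j(\pm[a])=\pm[D_ja]$ defines a function $f_j\colon[-1,1]\to[-1,1]$, and for all $t,t'\in[-1,1]$,
$$|f_j(t)-f_j(t')|\le2\,(9|t-t'|)^h.$$
\end{lem}
\begin{proof}
Apply $D_j$ to one of the pairs \eqref{pairs}. If the digit following $w$ is deleted, the two codes become equal. Otherwise they again form a pair \eqref{pairs}. Thus $[D_ja]$ depends only on $[a]$. It vanishes when $[a]=0$, so $f_j$ is well defined.

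Among the first $k$ digits, at most $1+\frac{k-1}{n+1}$ are deleted, so at least $h(k-1)$ survive. Therefore the image under $f_j$ of a cell of order $k$, or of its mirror image in $[-1,0]$, has diameter at most $3^{-h(k-1)}$.

If $0<|t-t'|\le1$, choose $k\ge0$ with $3^{-k-1}<|t-t'|\le3^{-k}$. Then $t$ and $t'$ lie in one such segment or in two with a common endpoint, whence
$$|f_j(t)-f_j(t')|\le2\cdot3^{-h(k-1)}\le2\,(9|t-t'|)^h.$$
If $|t-t'|>1$, the inequality follows from $|f_j|\le1$.
\end{proof}

\section{Arithmetic of Codes}

\paragraph{Division by three.}
We say that a code $a$ \emph{represents} the points $[a]$ and $-[a]$ of the circle $\T=\R/2\Z$.

\begin{lem}\label{division}
If $a$ represents $u\in\T$, then the three solutions $y\in\T$ of the equation $3y=u$ are represented, in some order, by $0a$, $1a$, and $2a$.
\end{lem}
\begin{proof}
For $u=[a]$ the solutions are
$$\frac{[a]}3=[0a],\qquad\frac{[a]-2}3=-[1a],\qquad\frac{[a]+2}3=[2a].$$
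For $u=-[a]$ they are the opposite points.
\end{proof}

\paragraph{Sums.}
The next lemma says that one free digit in each position is enough to make a sum take any value.

\begin{lem}\label{sum}
Let $a^1,\dots,a^n$ be codes and let $z\in\T$. Then there are codes $b^1,\dots,b^n$ and signs $\varepsilon_1,\dots,\varepsilon_n\in\{-1,1\}$ such that
\begin{enumerate}
\item $b^i_k=a^i_k$ whenever $k\not\equiv i\pmod n$;
\item $\varepsilon_1[b^1]+\dots+\varepsilon_n[b^n]=z$ in $\T$.
\end{enumerate}
\end{lem}
\begin{proof}
For $k\ge1$, let $Y^i_k\subset\T$ be the set of points represented by the tails $b^i_kb^i_{k+1}\dots$ of all codes $b^i$ that satisfy the first condition. These tails form a product of nonempty finite sets. Hence the sets $Y^i_k$, and with them the sums
$$S_k=Y^1_k+\dots+Y^n_k,$$
are nonempty and compact. We have to prove that $S_1=\T$.

We claim that, for every $v\in\T$,
\begin{equation}\label{step}
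3v\in S_{k+1}\quad\Longrightarrow\quad v\in S_k.
\end{equation}
Write $3v=u_1+\dots+u_n$ with $u_i\in Y^i_{k+1}$, and let $l\in\{1,\dots,n\}$ be congruent to $k$ modulo $n$. For $i\ne l$ the digit $b^i_k$ is prescribed, and Lemma~\ref{division} gives a solution $y_i\in Y^i_k$ of the equation $3y_i=u_i$. The digit $b^l_k$ is free, so by the same lemma \emph{every} solution of $3y=u_l$ lies in $Y^l_k$. One such solution is
$$y_l=v-\sum_{i\ne l}y_i.$$
Thus $v=y_1+\dots+y_n\in S_k$, as claimed.

Now take any $u\in S_{k+1}$. Applying \eqref{step} $k$ times, we find that $S_1$ contains all solutions of $3^kv=u$. These are $3^k$ equally spaced points of the circle. Since $k$ is arbitrary, the compact set $S_1$ is dense, and so $S_1=\T$.
\end{proof}

\section{The Surface}

\begin{theorem}\label{th2}
For every $n\ge1$, the map $F_n\colon[-1,1]^n\to[0,1]^{n+1}$ given by \eqref{main} is surjective and satisfies
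$$|F_n(t)-F_n(t')|\le2n\,(9|t-t'|)^{n/(n+1)}.$$
\end{theorem}
\begin{proof}
The inequality follows from Lemma~\ref{holder}, since neither $y\mapsto|y|$ nor $y\mapsto\|y\|$ increases distances.

Let $(x_1,\dots,x_n,z)\in[0,1]^{n+1}$. Choose a code $a^i$ of each $x_i$, and take $b^i$ and $\varepsilon_i$ from Lemma~\ref{sum}. Form a code $c^i$ from $a^i$ by inserting $b^i_k$ immediately before $a^i_k$ for every $k\equiv i\pmod n$. The first block of $n+1$ digits of $c^i$ is
$$a^i_1\dots a^i_{i-1}\ \ b^i_i\ a^i_i\ \ a^i_{i+1}\dots a^i_n,$$
and the later blocks have the same form. Deleting the $i$th digit of each block restores $a^i$. Deleting the $(i+1)$st gives $b^i$, by the first condition of Lemma~\ref{sum}. Hence for $t_i=\varepsilon_i[c^i]$ we have
$$|f_i(t_i)|=[a^i]=x_i,\qquad f_{i+1}(t_i)=\varepsilon_i[b^i].$$
By the second condition, the last coordinate of $F_n(t_1,\dots,t_n)$ is $\|z\|=z$.
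\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
By Theorem~\ref{th2}, the map
$$G_n(s_1,\dots,s_n)=F_n(2s_1-1,\dots,2s_n-1)$$
takes $[0,1]^n$ onto $[0,1]^{n+1}$ with H\"older exponent $\frac n{n+1}$. Exponents multiply under composition. Therefore $G_{m-1}\circ\dots\circ G_n$ takes $[0,1]^n$ onto $[0,1]^m$ with exponent
\[
\frac n{n+1}\cdot\frac{n+1}{n+2}\cdots\frac{m-1}m=\frac nm.\qedhere
\]
\end{proof}

\section{Conclusion}

For $n=1$, the restriction of \eqref{main} to $[0,1]$ is Peano's curve, up to the order of the coordinates. For $n=2$, the same formula answers Arnold's question. If the last coordinate is read in $\T$ instead of being folded, the proof of Theorem~\ref{th2} gives a map onto the cylinder $[0,1]^n\times\T$, as in \cite{Sch2026}.

The shorter proof also gives a smaller H\"older constant. The map $G_n$ between unit cubes has constant
$$2n\cdot18^{n/(n+1)}<36n,$$
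whereas the constants stated in \cite[Theorem~4]{Sch2026} and \cite[Theorem~1.1]{BP} grow like $4^n$.

\end{document}
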